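\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Err}{\mathcal{E}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\AC}{AC}
\newcommand{\subproof}[1]{\vspace{2mm}\noindent\underline{#1}}

\title{Infinitesimal freeness of principal minors:\\ arbitrary matrices, arbitrary corank and the optimal rate}
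\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujie and Hasebe proved that deleting one row and one column from independent unitarily invariant matrices with convergent moments gives asymptotically infinitesimally free variables, described by a multivariate inverse Markov--Krein transform. We prove a finite-$N$ version for arbitrary Hermitian matrices, $r\le N/2$ deleted rows and columns, and test functions of bounded $p$-variation, $1\le p\le2$. Spectral projections are thus allowed. For independent matrices, the worst-case deviation from infinitesimal freeness has the exact order
\[
\sqrt{\log(eN/r)/(rN)}+(r/N)^{2/p-1},
\]
so it vanishes precisely when $r=o(N)$ and $p<2$. We also extend the multivariate Markov--Krein formula to every corank $o(N)$ and give an analytic form of it that needs no moments. The main tool is a sharp bound on the displacement of spectral projections under a random compression.
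\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

Infinitesimal freeness grew out of the type B free probability of Biane, Goodman and Nica \cite{BGN} and was developed by Belinschi and Shlyakhtenko \cite{BS} and by F\'evrier and Nica \cite{FN}. Shlyakhtenko \cite{Sh} showed that it governs finite rank perturbations of random matrices. This line was continued by Collins, Hasebe and Sakuma \cite{CHS} and by C\'ebron, Dahlqvist and Gabriel \cite{CDG}.

Passing to a principal minor is a perturbation of a similar kind. For one matrix, the difference of the two spectra is described by the Markov--Krein correspondence \cite{Ke}. This was proved for Wigner and Wishart matrices by Bufetov \cite{Bu}, with fluctuations found by Erd\H{o}s and Schr\"oder \cite{ES}, and for unitarily invariant matrices with convergent moments by Fujie and Hasebe \cite{FH1}. The latter authors treated several matrices in \cite{FH} by means of their free probability of type B${}'$. Their Theorem 5.1 computes the change of a mixed trace under deletion of one row and column as the \textit{multivariate inverse Markov--Krein transform}
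\begin{equation}\label{eq:M}
M_n[a_1,\dots,a_n]=\sum_{\pi\in\NC(n)}|\Kr(\pi)|\,\kappa_\pi[a_1,\dots,a_n],
\end{equation}
where $\kappa_\pi$ are the free cumulants and $\Kr$ is the Kreweras complement. Their Theorem 5.9 deduces that the minors are asymptotically infinitesimally free.

The same transform was introduced independently by Arizmendi, C\'ebron and Gilliers \cite{ACG}. Zazueta-Obeso \cite{Za} recently gave further combinatorial formulas for it and asked for an analytic description in several variables. For the moments of a single matrix, infinitesimal corrections on scales larger than $1/N$ were studied by Bufetov and Zografos \cite{BZ}.

The multi-matrix results on minors in \cite{FH} concern one deleted row, polynomial test functions and matrices all of whose moments converge. They give no rate. The aim of this paper is to remove these restrictions and to find how far the conclusion extends.

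\subsection{Overview of main results and structure of the paper}

We delete $r\le N/2$ rows and columns from independently rotated families of \textit{arbitrary} Hermitian matrices, and consider products of functions of the minors. The functions have bounded $p$-variation with $1\le p\le2$. Theorem \ref{thm:main} bounds the deviation from infinitesimal freeness at each fixed $N$. When each family consists of one matrix, the bound is
\begin{equation}\label{eq:rate}
C\Bigl(\sqrt{\frac{\log(eN/r)}{rN}}+\Bigl(\frac rN\Bigr)^{2/p-1}\Bigr).
\end{equation}
Theorem \ref{thm:opt} shows that \eqref{eq:rate}, including the logarithm, is attained for all $r$ and $p$. Both theorems are stated in Section \ref{sec:main}.

The difficulty is that deleting a row is not a small perturbation for a discontinuous function of a matrix. In Section \ref{sec:proj} we prove that the spectral projection of any Hermitian matrix on any half-line moves, under a random compression of corank $r$, by at most $Cr\log(eN/r)$ in mean squared Hilbert--Schmidt norm. No regularity of the spectrum is assumed. Logarithmic growth of this kind is known as Anderson's orthogonality catastrophe \cite{An}. Our approach through determinants was suggested by Gebert's exact formula for rank one perturbations \cite{Ge}, for which we substitute an inequality valid in every rank.

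In Section \ref{sec:proof} we combine this estimate with concentration of measure to prove Theorem \ref{thm:main}. The argument also applies to the perturbed matrices of \cite[Theorem 2.15]{FH}, with perturbations of rank $r$ and any norm.

Section \ref{sec:MK} identifies the limits for $r=o(N)$. We prove a determinantal Markov--Krein relation for matrix pencils, valid without moments, and we show that \eqref{eq:M} holds for all such $r$. For weakly convergent spectra we obtain the joint infinitesimal distribution of the minors on absolutely continuous functions. Section \ref{sec:opt} proves the optimality statements, including the necessity of absolute continuity.

The remainder of the introduction collects notation and known facts.

\subsection{Notation and infinitesimally free products}\label{sec:notation}

We write $\Tr$ for the trace, $\tr_N$ for the normalized trace, $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|_{L^q}$ for the norm of a random variable. Positive constants $C,c$ depend at most on the length $n$ of a word and on $q$, unless they occur in a limit statement about a fixed sequence of matrices. Almost sure limits are obtained from the Borel--Cantelli lemma, so they hold for any coupling of the different sizes $N$.

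For $1\le p\le 2$, let $\V_p$ be the set of $f\colon\R\to\C$ with $|f|\le1$ and $\sum_j|f(t_{j+1})-f(t_j)|^p\le1$ for all finite increasing sequences $(t_j)$. Let $v(t)$ be the supremum of these sums over sequences in $(-\infty,t]$. Then $v\colon\R\to[0,1]$ is nondecreasing and
\begin{equation}\label{eq:control}
|f(s)-f(t)|^p\le|v(s)-v(t)|.
\end{equation}

Let $\CC_1,\dots,\CC_k$ be unital algebras with linear functionals $\nu_i,\nu_i'$ such that $\nu_i(1)=1$ and $\nu_i'(1)=0$. Consider a word $w=c_1\cdots c_n$, $c_s\in\CC_{i_s}$, in their free product. The value of $\nu_1*\cdots*\nu_k$ on $w$ is a polynomial $\Lambda_w(\nu)$ in the values of the $\nu_i$ on the subwords of $w$ taken from a single algebra. This polynomial depends only on $(i_1,\dots,i_n)$. Put
\begin{equation}\label{eq:product}
\omega(w)=\Lambda_w(\nu),\qquad \omega'(w)=\frac{d}{dt}\Big|_{t=0}\Lambda_w(\nu+t\nu').
\end{equation}
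Then $(\omega,\omega')$ is the unique extension of the pairs $(\nu_i,\nu_i')$ for which $\CC_1,\dots,\CC_k$ are infinitesimally free \cite{BS,FN}. We call it their \textit{infinitesimally free product}.

\subsection{Estimates for Haar unitary and Gaussian matrices}

We use the following known facts.
\begin{enumerate}[label=\rm(E\arabic*),leftmargin=1.2cm]
\item\label{E1} \cite[Corollary 17]{MM} Let $F$ be $K$-Lipschitz on $U(N_1)\times\dots\times U(N_k)$ for the $\ell^2$-sum of the Hilbert--Schmidt distances. Under Haar measure, $\P(|F-\E F|>t)\le C\exp(-ct^2\min_iN_i/K^2)$. In particular $\|F-\E F\|_{L^q}\le CK/\sqrt{\min_iN_i}$.
\item\label{E2} \cite{Co,CS} Let $U_i$ be independent Haar unitaries and $B_1,\dots,B_n$ deterministic contractions of size $N$. Then $\E\Tr\prod_sU_{i_s}B_sU_{i_s}^*$ differs by at most $C/N$ from $N$ times the corresponding moment in the free product of copies of $(\mathrm M_N(\C),\tr_N)$.
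\item\label{E3} If $V\colon\C^r\to\C^N$ is a Haar distributed isometry and $B$ is deterministic, then $\|V^*BV-\tr_N(B)I_r\|\le C\|B\|\sqrt{(r+u)/N}$ with probability at least $1-Ce^{-u}$. This follows from \ref{E1} and a union bound over a net of the unit sphere of $\C^r$.
\item\label{E4} \cite[Theorem 8]{CW} If $g$ is a nonzero real polynomial of degree at most $d$ in independent real Gaussian variables, then $\P(|g|\le s\,\E|g|)\le Cd\,s^{1/d}$ for all $s>0$.
\item\label{E5} \cite[Section 4.6]{Ve} If $Y$ is an $h\times r$ standard complex Gaussian matrix and $h\ge Cr$, then $h/2\le Y^*Y\le2h$ with probability at least $1-2e^{-ch}$.
\end{enumerate}

\section{Framework and the main result}\label{sec:main}

Throughout the paper $1\le r\le N/2$, and
\[
M=N-r,\qquad\theta=r/N,\qquad\varepsilon=r/M,\qquad\ell=\log(e/\theta).
\]
For $i\in[k]$, let $(X_{i,j})_{j\in J_i}$ be a family of deterministic Hermitian $N\times N$ matrices. Let $U_1,\dots,U_k$ be independent Haar unitaries, let $A_{i,j}=U_iX_{i,j}U_i^*$, and let $\tilde A_{i,j}$ be the upper left $M\times M$ corner of $A_{i,j}$. If every $J_i$ has one element, we speak of the \textit{single-matrix case} and omit $j$.

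Let $\CC_i$ be the free unital algebra on the symbols $f(x_{i,j})$, where $j\in J_i$ and $f\colon\R\to\C$. For a word $w=f_1(x_{i_1,j_1})\cdots f_n(x_{i_n,j_n})$ with \textit{letters} $f_1,\dots,f_n$, functional calculus defines the $N\times N$ matrix $w(A)$ and the $M\times M$ matrix $w(\tilde A)$. We put
\begin{align*}
\psi_N(w)&=\tr_Nw(A),\\
\psi_N'(w)&=\frac{\tr_Mw(\tilde A)-\tr_Nw(A)}{\varepsilon}=\tr_Nw(A)+\frac{\Tr w(\tilde A)-\Tr w(A)}{r}.
\end{align*}
For $r=1$ and polynomial letters, these are the two functionals of \cite[Theorem 5.9]{FH}. Let $(\omega_N,\omega_N')$ be the infinitesimally free product of the restrictions of $(\psi_N,\psi_N')$ to $\CC_1,\dots,\CC_k$, and set
\[
\Delta_N(w)=\psi_N'(w)-\omega_N'(w).
\]
The minors are infinitesimally free exactly when $\psi_N-\omega_N$ and $\Delta_N$ vanish.

\begin{theorem}\label{thm:main}
Let $1\le p\le2$, $1\le q<\infty$, and let $w$ be a word of length $n$ with letters in $\V_p$. For all Hermitian matrices $X_{i,j}$ we have $\|\psi_N(w)-\omega_N(w)\|_{L^q}\le C/N$ and
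\begin{equation}\label{eq:main}
\|\Delta_N(w)\|_{L^q}\le C\Bigl(\sqrt{\frac{\ell}{rN}}+\theta^{2/p-1}\ell^{2/p}\Bigr).
\end{equation}
In the single-matrix case the factor $\ell^{2/p}$ can be omitted.

If $p<2$ and $r=o(N)$, then $\psi_N(w)-\omega_N(w)\to0$ and $\Delta_N(w)\to0$ almost surely. Here the matrices and the letters may depend arbitrarily on $N$.
\end{theorem}

\begin{theorem}\label{thm:opt}
There are absolute constants $c,N_0>0$ with the following property. For all $N\ge N_0$, $1\le r\le N/2$ and $1\le p\le2$, there exist Hermitian $X_1,X_2$ and $f,g\in\V_p$ such that
\[
\|\Delta_N(f(x_1)g(x_2))\|_{L^2}\ge c\Bigl(\sqrt{\frac{\ell}{rN}}+\theta^{2/p-1}\Bigr).
\]
Moreover, the last assertion of Theorem \ref{thm:main} fails, even in probability, if $p=2$ or if $r/N$ does not tend to $0$.
\end{theorem}

\begin{remark}
The range of $(r,p)$ is therefore sharp in general, and the rate is sharp in the single-matrix case. For general families, we do not determine the optimal power of $\ell$ in the second term of \eqref{eq:main}.
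\end{remark}

\section{Spectral projections of random compressions}\label{sec:proj}

In this section $X$ is a Hermitian $N\times N$ matrix, $\K\subset\C^N$ is a subspace of dimension $r$, $V$ is an isometry of $\C^r$ onto $\K$, and $Q=VV^*$. Let $\tilde X$ be the compression of $X$ to $\K^\perp$. A function of $\tilde X$ is computed on $\K^\perp$ and extended by zero on $\K$.

Let $(e_a)_{a\le N}$ and $(u_b)_{b\le M}$ be orthonormal eigenbases of $X$ and $\tilde X$, with nondecreasing eigenvalues $\lambda_a$ and $\tilde\lambda_b$. They interlace: $\lambda_a\le\tilde\lambda_a\le\lambda_{a+r}$. We define
\[
T_p(f)=\sum_{a,b}|f(\lambda_a)-f(\tilde\lambda_b)|^p\,|\langle e_a,u_b\rangle|^2,\qquad T(J)=T_1(1_J)\quad(J\subset\R).
\]

\subsection{A determinantal inequality}

\begin{lemma}\label{lem:det}
Suppose that $t\in\R$ is an eigenvalue of neither $X$ nor $\tilde X$. Let $Z$ be an isometry of $\C^r$ onto $\Z=(X-t)^{-1}\K$. Then
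\[
T((t,\infty))\le-\log|\det V^*Z|^2.
\]
\end{lemma}

\begin{proof}
Put $H=X-t$, and let $E_\pm$ be its positive and negative spectral projections. For the Hermitian form of $H$, the space $\Z$ is the orthogonal complement of $\K^\perp$. The form is nondegenerate on $\K^\perp$, hence also on $\Z$, and $\C^N=\K^\perp\oplus\Z$.

Let the columns of $W_\pm$ be orthonormal bases of the positive and negative spectral subspaces of the compression of $H$ to $\K^\perp$. Define $Z_\pm$ in the same way from the compression of $H$ to $\Z$. Then
\[
T((t,\infty))=\Tr W_+^*E_-W_++\Tr W_-^*E_+W_-.
\]
The matrices $S_\pm=[W_\pm,Z_\pm]$ satisfy
\begin{equation}\label{eq:S}
S_+^*HS_+>0,\qquad S_-^*HS_-<0,\qquad S_+^*HS_-=0.
\end{equation}
By Sylvester's law of inertia, $S_\pm$ has $\operatorname{rank}E_\pm$ columns. In an eigenbasis of $H$, write
\[
H=\begin{pmatrix}H_+&0\\0&-H_-\end{pmatrix},\qquad S=[S_+,S_-]=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},
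\]
with $H_\pm>0$ and square $\alpha,\delta$. Empty determinants are taken to be $1$.

By \eqref{eq:S}, $\alpha$ and $\delta$ are invertible, $K=H_-^{1/2}\gamma\alpha^{-1}H_+^{-1/2}$ is a contraction, and $\alpha^*H_+\beta=\gamma^*H_-\delta$. The last identity gives $\beta\delta^{-1}\gamma\alpha^{-1}=H_+^{-1/2}K^*KH_+^{1/2}$. Hence
\[
|\det S|=|\det\alpha|\,|\det\delta|\,\det(1-K^*K)\le|\det\alpha|\,|\det\delta|.
\]
Fischer's inequality for positive semidefinite block matrices gives
\[
|\det\alpha|^2=\det S_+^*E_+S_+\le\det(W_+^*E_+W_+)\det(Z_+^*E_+Z_+)\le\exp(-\Tr W_+^*E_-W_+),
\]
because $\det(Z_+^*E_+Z_+)\le1$ and $W_+^*E_+W_+=1-W_+^*E_-W_+$. Similarly $|\det\delta|^2\le\exp(-\Tr W_-^*E_+W_-)$.

Finally, the columns of $S$ consist of an orthonormal basis of $\K^\perp$ and an orthonormal basis of $\Z$. Therefore $|\det S|=|\det V^*Z|$, and the claim follows.
\end{proof}

\subsection{Haar distributed subspaces}

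\begin{proposition}\label{prop:key}
Let $\K$ be Haar distributed. For every Hermitian $X$ and every $f\in\V_p$,
\[
\E\exp(T_p(f)/16)\le\exp(Cr\ell).
\]
\end{proposition}

\begin{proof}
Realize $\K$ as the range of an $N\times r$ standard complex Gaussian matrix $Y$. Let $t$ not be an eigenvalue of $X$, and put $G=(X-t)^{-1}$. The real polynomial $\det Y^*GY$ is nonzero, as one sees by taking eigenvectors of $G$ as columns. So almost surely $V^*GV$ is invertible, which means that $t$ is not an eigenvalue of $\tilde X$. The bound of Lemma \ref{lem:det} equals
\begin{equation}\label{eq:rho}
\rho=\log\det Y^*Y+\log\det Y^*G^2Y-2\log|\det Y^*GY|.
\end{equation}
All three terms are integrable by \ref{E4}.

\subproof{Step 1: the mean of $\rho$.}
Let $Y_1,Y_2$ be independent copies of $Y$. For $|\zeta|=1$, the matrix $Y_\zeta=(Y_1+\zeta Y_2)/\sqrt2$ has the law of $Y$, and $|\det Y_\zeta^*GY_\zeta|$ is the modulus of the polynomial
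\[
\zeta\mapsto\det\bigl[\tfrac12(\zeta Y_1^*+Y_2^*)G(Y_1+\zeta Y_2)\bigr].
\]
The logarithm of this modulus is subharmonic. Comparing its average on the circle with its value at $0$ gives
\[
\E\log|\det Y^*GY|\ge\E\log|\det Y_2^*GY_1|-r\log2.
\]
Given $Y_1$, the matrix $Y_2^*GY_1$ has the law of $Y_0(Y_1^*G^2Y_1)^{1/2}$, where $Y_0$ is an $r\times r$ standard complex Gaussian matrix. The term containing $G^2$ thus cancels from \eqref{eq:rho}, and
\[
\E\rho\le\E\log\det Y^*Y-\E\log|\det Y_0|^2+2r\log2.
\]
The first term is at most $r\log N$ by the inequalities of Hadamard and Jensen. Next, $|\det Y_0|^2$ has the law of a product of independent gamma variables $\gamma_j$ with shape parameters $j=1,\dots,r$, and $\E\log\gamma_j\ge\log j-1$. So $\E\log|\det Y_0|^2\ge r\log r-2r$, and
\[
\E\rho\le r\log(N/r)+4r.
\]

\subproof{Step 2: the fluctuations of $\rho$.}
For a nonzero real polynomial $g$ of degree at most $2$ in Gaussian variables, \ref{E4} and Markov's inequality give $\P(|\log|g|-\log\E|g||>u)\le Ce^{-u/2}$. Hence
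\begin{equation}\label{eq:quad}
\E\exp\bigl(\tfrac14\bigl|\log|g|-\E\log|g|\bigr|\bigr)\le C.
\end{equation}
Now let $g$ be one of the three determinants in \eqref{eq:rho}. It has degree at most $2$ in each column $y_j$ of $Y$. The $j$-th Doob martingale difference of $\log|g|$ is
\[
d_j=\E\bigl[\log|g|-\E_j\log|g|\bigm|y_1,\dots,y_j\bigr],
\]
where $\E_j$ integrates over $y_j$ only. Jensen's inequality and \eqref{eq:quad} give $\E[e^{\pm d_j/4}\mid y_1,\dots,y_{j-1}]\le C$. Consequently $\E\exp(\pm\frac14(\log|g|-\E\log|g|))\le C^r$. H\"older's inequality with exponents $4,4,2$ and Step 1 now yield $\E e^{\rho/16}\le e^{Cr\ell}$.

\subproof{Step 3: general $f$.}
We have shown that $\E e^{T(J)/16}\le e^{Cr\ell}$ for $J=(t,\infty)$, for all but finitely many $t$. The indicator of any right half-line, open or closed, is a pointwise limit of indicators of such sets. Fatou's lemma extends the bound to all of them. With $v$ as in \eqref{eq:control},
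\[
T_p(f)\le T_1(v)=\int_0^1T(\{v>s\})\,ds.
\]
Each set $\{v>s\}$ is a right half-line, $\R$ or $\emptyset$. Jensen's inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:D}
Let $\K$ be Haar distributed, $f\in\V_p$, $D=f(\tilde X)-f(X)$ and $\Gamma=r+T_p(f)$. Then $\Gamma\le N$,
\[
\|D\|_2^2\le\Gamma,\qquad\sum_a|\langle De_a,e_a\rangle|\le2N(\Gamma/N)^{1/p},
\]
and $\Gamma\le Cr\ell+\Xi$ for a random variable $\Xi\ge0$ with $\|\Xi\|_{L^q}\le C$.
\end{corollary}

\begin{proof}
We have $|f(s)-f(t)|\le1$, and the weights $|\langle e_a,u_b\rangle|^2$ sum to $M$. Thus $\Gamma\le N$, and $\|D\|_2^2=T_2(f)+\|f(X)Q\|_2^2\le\Gamma$. Also
\[
\langle De_a,e_a\rangle=\sum_b(f(\tilde\lambda_b)-f(\lambda_a))|\langle e_a,u_b\rangle|^2-f(\lambda_a)\|Qe_a\|^2.
\]
The sum of the moduli is therefore at most $T_1(f)+r\le N^{1-1/p}T_p(f)^{1/p}+r$, which gives the second bound. Proposition \ref{prop:key} gives $\P(\Gamma>Cr\ell+u)\le e^{-u/16}$, and hence the last claim.
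\end{proof}

\section{Asymptotic infinitesimal freeness of principal minors}\label{sec:proof}

We return to the setting of Section \ref{sec:main} and fix a word $w$ of length $n$ with letters in $\V_p$. For $b\in\CC_i$, put $\nu_i(b)=\tr_Nb(A)$ and $\tilde\nu_i(b)=\tr_Mb(\tilde A)$. Then $\nu_i$ is deterministic and $\tilde\nu_i=\nu_i+\varepsilon\psi_N'|_{\CC_i}$. The errors in ordinary freeness at the two sizes are
\[
\Err=\Tr w(A)-N\Lambda_w(\nu),\qquad\tilde\Err=\Tr w(\tilde A)-M\Lambda_w(\tilde\nu).
\]
Substituting these into the definition of $\psi_N'$ gives
\begin{equation}\label{eq:decomp}
\Delta_N(w)=\frac{\tilde\Err-\Err}{r}+\frac{\Err}{N}+\Bigl[\frac{\Lambda_w(\tilde\nu)-\Lambda_w(\nu)}{\varepsilon}-\omega_N'(w)\Bigr].
\end{equation}
The results of Section \ref{sec:proj} apply to each $X_{i,j}$ with the Haar distributed subspace $\K=U_i^*(0\oplus\C^r)$.

\subsection{Comparison of the two errors}

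Each of $\Err$ and $\tilde\Err$ may fluctuate at order one. The next proposition shows that these fluctuations almost cancel. We compare them by averaging over the stabilizer of the deleted coordinates. Ensembles invariant under such a stabilizer were studied by C\'ebron and Gilliers \cite{CG}.

\begin{proposition}\label{prop:compare}
We have $\|\Err\|_{L^q}\le C$ and $\|\tilde\Err-\Err\|_{L^q}\le C\sqrt{\theta\ell}$.
\end{proposition}

\begin{proof}
Regard $\Psi=\Tr w(A)$ and $\tilde\Psi=\Tr w(\tilde A)$ as functions of $U=(U_1,\dots,U_k)$. The function $\Psi$ is $C\sqrt N$-Lipschitz, so the first bound follows from \ref{E1} and \ref{E2}.

Let $W_1,\dots,W_k$ be Haar unitaries of size $M$, independent of each other and of $U$. Put $\hat W_i=W_i\oplus I_r$. The tuple $\hat WU=(\hat W_iU_i)_i$ has the law of $U$ and gives the same $\tilde\nu$ as $U$. With all functions evaluated at $\hat WU$,
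\[
\tilde\Err-\Err=\bigl[\tilde\Psi-\Psi-\E_W(\tilde\Psi-\Psi)\bigr]+\bigl[\E_W\tilde\Psi-M\Lambda_w(\tilde\nu)\bigr]-\bigl[\E_W\Psi-N\Lambda_w(\nu)\bigr].
\]

\subproof{The first bracket.}
Fix $U$ and put $D_s=(f_s(\tilde A_{i_s,j_s})\oplus0)-f_s(A_{i_s,j_s})$. By telescoping, $(\tilde\Psi-\Psi)(\hat WU)$ is a sum of $n$ traces. Each is the trace of a product of one matrix $D_s$, unitaries $\hat W_i^{\pm1}$ and fixed contractions. By the Cauchy--Schwarz inequality, this sum is $C\max_s\|D_s\|_2$-Lipschitz in $W$. By \ref{E1} and Corollary \ref{cor:D}, the bracket has $L^q$ norm at most $C\sqrt{r\ell/M}$.

\subproof{The second bracket.}
Its modulus is at most $C/M$, by \ref{E2} in size $M$.

\subproof{The third bracket.}
The function $h(U)=\E_W\Psi(\hat WU)$ has mean $N\Lambda_w(\nu)+O(1/N)$ by \ref{E2}. We claim that it is $C\sqrt r$-Lipschitz. Let $P=I_M\oplus0$, and differentiate $h$ along $U_i\mapsto e^{\sqrt{-1}\,tH}U_i$ for a Hermitian $H$. The derivative is linear in $H$. It vanishes in the direction $PHP$, by the invariance of the law of $W_i$.

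The remaining direction $H'=H-PHP$ has rank at most $2r$, and $\|H'\|_2\le\|H\|_2$. The derivative in this direction is an average of sums of at most $2n$ terms $\Tr(H'B)$ with $\|B\|\le1$. Its modulus is at most $2n\sqrt{2r}\,\|H\|_2$. The geodesic and Hilbert--Schmidt distances on $U(N)$ agree up to a factor $\pi/2$, so the claim follows. By \ref{E1}, the bracket has $L^q$ norm at most $C\sqrt{r/N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\eta$ be the maximum of $|\tilde\nu_i(b)-\nu_i(b)|$ over all $i$ and all subwords $b\in\CC_i$ of $w$.

\begin{lemma}\label{lem:eta}
In the single-matrix case, $\eta\le C\theta^{1/p}$. In general, $\eta\le C(\theta\ell)^{1/p}+\eta_0$ for a random variable $\eta_0\ge0$ with
\[
\|\eta_0\|_{L^q}\le C\bigl(N^{-1/p}+\sqrt{r\ell}/N\bigr).
\]
\end{lemma}

\begin{proof}
We work with the fixed matrices $X_{i,j}$ and the random subspace $\K$. Note that
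\[
|\tilde\nu_i(b)-\nu_i(b)|\le M^{-1}|\Tr b(\tilde X)-\Tr b(X)|+\varepsilon.
\]
In the single-matrix case, $b(X)=g(X)$, where $g$ is a product of letters and $g/n\in\V_p$. Let $v$ be associated with $g/n$ by \eqref{eq:control}. Interlacing gives
\[
\sum_{a\le M}|v(\tilde\lambda_a)-v(\lambda_a)|\le\sum_{a\le M}\bigl(v(\lambda_{a+r})-v(\lambda_a)\bigr)\le r.
\]
By H\"older's inequality, $|\Tr g(\tilde X)-\Tr g(X)|\le r+nN\theta^{1/p}$. This proves the first claim.

In general, write each factor of $b(\tilde X)$ as the corresponding factor of $b(X)$ plus $D_s$, and expand. Let $\Gamma$ be the largest of the quantities of Corollary \ref{cor:D} for the letters of $b$. The terms with at least two factors $D_s$ contribute at most $C\Gamma\le CN(\Gamma/N)^{1/p}$ to the trace. The linear terms have the form $\Tr(D_sB_s)$ with a deterministic contraction $B_s$.

Compute $\Tr(D_sB_s)$ in an eigenbasis of the matrix to which the $s$-th letter is applied. The diagonal of $D_s$ contributes at most $2N(\Gamma/N)^{1/p}$, by Corollary \ref{cor:D}. Let $S_s$ be the contribution of the off-diagonal entries.

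Let $\Theta$ be a diagonal unitary in this basis with independent uniform phases. Replacing $\K$ by $\Theta\K$ preserves its law and replaces $D_s$ by $\Theta D_s\Theta^*$. Given $\K$, the function $\Theta\mapsto\Tr(\Theta D_s\Theta^*B_s)$ is $2\|D_s\|_2$-Lipschitz, and its mean is the diagonal contribution. Applying \ref{E1} to $U(1)^N$ and then Corollary \ref{cor:D}, we get $\|S_s\|_{L^q}\le C\sqrt{r\ell}$. Altogether,
\[
|\tilde\nu_i(b)-\nu_i(b)|\le C(\Gamma/N)^{1/p}+\frac CN\sum_s|S_s|.
\]
The last assertion of Corollary \ref{cor:D} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first estimate holds because $\psi_N(w)-\omega_N(w)=\Err/N$. By Proposition \ref{prop:compare}, the first two terms of \eqref{eq:decomp} have $L^q$ norm at most $C\sqrt{\ell/(rN)}$.

All the arguments of the polynomial $\Lambda_w$ have modulus at most $1$. By \eqref{eq:product} and Taylor's formula, the bracket in \eqref{eq:decomp} has modulus at most $C\eta^2/\theta$. In the single-matrix case this is at most $C\theta^{2/p-1}$. In general it is at most $C\theta^{2/p-1}\ell^{2/p}+C\eta_0^2/\theta$, and
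\[
\|\eta_0^2/\theta\|_{L^q}\le C\bigl(N^{1-2/p}/r+\ell/N\bigr)\le C\theta^{2/p-1}\ell^{2/p}.
\]
This proves \eqref{eq:main}.

Let $p<2$ and $\theta\to0$. The deterministic term $\theta^{2/p-1}\ell^{2/p}$ tends to $0$. Every other term above is $O(N^{-\delta})$ in each $L^q$, for some $\delta>0$ independent of $q$. The Borel--Cantelli lemma gives almost sure convergence.
\end{proof}

\subsection{Perturbed random matrices}

The asymptotic infinitesimal freeness of perturbed matrices, obtained in \cite[Theorem 2.15 and Corollary 3.7]{FH}, has an analogous extension.

\begin{theorem}
In the single-matrix case, let $F_i$ be any Hermitian matrices of rank at most $r$. Let $U_i'$ be further independent Haar unitaries, and put $B_i=A_i+U_i'F_iU_i'^*$. Theorem \ref{thm:main}, without the factor $\ell^{2/p}$, remains true when $\psi_N'(w)$ is defined as $r^{-1}(\Tr w(B)-\Tr w(A))$.
\end{theorem}

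\begin{proof}
Replacing $U_i'$ by $U_iU_i'$, we may write $B_i=U_i(X_i+F_i')U_i^*$. Here $F_i'$ is independent of $U$, and its range lies in a Haar distributed $r$-dimensional subspace $\K_i$. The matrices $X_i$ and $X_i+F_i'$ have the same compression to $\K_i^\perp$. They also give the same space $\Z$ in Lemma \ref{lem:det}, because $(X_i-t)u\in\K_i$ if and only if $(X_i+F_i'-t)u\in\K_i$.

All but countably many $t$ are almost surely not eigenvalues of $X_i+F_i'$. Hence Proposition \ref{prop:key} and Corollary \ref{cor:D} hold for both matrices. By the triangle inequality, $\|f(X_i+F_i')-f(X_i)\|_2$ has $L^q$ norm at most $C\sqrt{r\ell}$ for $f\in\V_p$.

Condition on the $F_i'$, and let $\nu_i^B$ be the normalized trace on functions of $B_i$. Telescoping as in Proposition \ref{prop:compare}, we obtain from \ref{E1} and \ref{E2}
\[
\bigl\|\Tr w(B)-\Tr w(A)-N(\Lambda_w(\nu^B)-\Lambda_w(\nu))\bigr\|_{L^q}\le C\sqrt{\theta\ell}.
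\]
Weyl's inequalities $\lambda_{a-r}(X_i)\le\lambda_a(X_i+F_i')\le\lambda_{a+r}(X_i)$ give $|\nu_i^B(b)-\nu_i(b)|\le C\theta^{1/p}$, as in Lemma \ref{lem:eta}. Since $\nu_i^B=\nu_i+\theta\psi_N'|_{\CC_i}$, Taylor's formula concludes the proof as before.
\end{proof}

\section{The multivariate inverse Markov--Krein transform}\label{sec:MK}

In this section $N\to\infty$ and $r=o(N)$. The joint law of the $A_{i,j}$ is invariant under simultaneous unitary conjugation. When estimating their lower right corners, we may therefore treat the inclusion $V$ of $0\oplus\C^r$ into $\C^N$ as Haar distributed and independent of them.

\subsection{An analytic form without moments}

Let $\AC$ be the algebra of absolutely continuous functions $f$ on $\R$ with $f'\in L^1(\R)$. Fix finitely many Hermitian $m\times m$ matrices $\alpha_0,\alpha_{i,j}$. For $z$ in the upper half-plane $\C^+$, put
\[
L(A)=\alpha_0\otimes I+\sum_{i,j}\alpha_{i,j}\otimes A_{i,j},\qquad G_N(z)=(\mathrm{id}\otimes\tr_N)\bigl[(z-L(A))^{-1}\bigr].
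\]
Below, $\log$ denotes the principal branch.

\begin{theorem}\label{thm:pencil}
Assume one of the following.
\begin{enumerate}[label=\rm(\alph*)]
\item We are in the single-matrix case, and the empirical spectral measure of each $X_i$ converges weakly to a probability measure $\mu_i$.
\item The matrices $X_{i,j}$ are uniformly bounded, and each family converges in joint moments.
\end{enumerate}
Then $G_N(z)$ converges almost surely to a deterministic $G(z)$. There is a unique $\xi\in L^\infty(\R)$ with
\begin{equation}\label{eq:xi}
\Im\Tr\log G(z)^{-1}=\int_\R\frac{\Im z}{|z-t|^2}\,\xi(t)\,dt,\qquad z\in\C^+,
\end{equation}
and $0\le\xi\le m$. Almost surely, for all $f\in\AC$,
\begin{equation}\label{eq:pencil}
\frac1r\bigl(\Tr f(L(A))-\Tr f(L(\tilde A))\bigr)\longrightarrow mf(-\infty)+\int_\R f'(t)\xi(t)\,dt.
\end{equation}
\end{theorem}

\begin{proof}
\ 

\subproof{Step 1: convergence of $G_N$.}
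Under (b), all mixed moments converge almost surely by \ref{E1} and \ref{E2}. Approximating $t\mapsto(z-t)^{-1}$ by polynomials gives $G_N\to G$, and $\sqrt{-1}\,yG(\sqrt{-1}\,y)\to I_m$ as $y\to\infty$.

Under (a), truncate the eigenvalues of each $X_i$ at $\pm K$. The truncated matrices satisfy (b). The truncation changes $L(A)$ by a matrix of rank at most $\delta_KN$, where $\delta_K\to0$ as $K\to\infty$ by tightness. It therefore changes $G_N(z)$ by at most $C\delta_K/\Im z$. Both conclusions follow under (a) too.

In particular $\Im G(\sqrt{-1}\,y)<0$ for large $y$. For fixed $z$ and $y$, the ratio of the negative functions $\Im(z-t)^{-1}$ and $\Im(\sqrt{-1}\,y-t)^{-1}$ is bounded below in $t$. So $\Im G(z)<0$ on $\C^+$. The function $G$ is continuous, because the $G_N$ are locally equicontinuous.

\subproof{Step 2: an identity at finite $N$.}
Let $r\xi_N(t)$ be the number of eigenvalues of $L(A)$ above $t$, minus the corresponding number for $L(\tilde A)$. Since $L(\tilde A)$ is a compression of $L(A)$ of corank $mr$, we have $0\le\xi_N\le m$. The left-hand side of \eqref{eq:pencil} equals $mf(-\infty)+\int f'\xi_N$.

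Put $R_N(z)=(I_m\otimes V^*)(z-L(A))^{-1}(I_m\otimes V)$. Then $\Im R_N(z)^{-1}>0$, and the Schur complement formula gives
\[
\det R_N(z)^{-1}=\frac{\det(z-L(A))}{\det(z-L(\tilde A))}.
\]
Taking $f(t)=\arg(z-t)$, we obtain
\begin{equation}\label{eq:xiN}
r\int_\R\frac{\Im z}{|z-t|^2}\,\xi_N(t)\,dt=\Im\Tr\log R_N(z)^{-1}.
\end{equation}
Indeed, both sides are continuous on $\C^+$ and agree modulo $2\pi$. Both tend to $mr\pi/2$ along the imaginary axis.

\subproof{Step 3: the limit.}
Apply \ref{E3} with $u=2\log N$ to the $m^2$ blocks of $(z-L(A))^{-1}$. This gives $\|R_N(z)-G(z)\otimes I_r\|\to0$ almost surely. By holomorphic functional calculus, $r^{-1}\Tr\log R_N(z)^{-1}\to\Tr\log G(z)^{-1}$.

Almost surely this holds on a countable dense subset of $\C^+$. By \eqref{eq:xiN} and continuity, every weak-$*$ limit point of $(\xi_N)$ in $L^\infty(\R)$ satisfies \eqref{eq:xi}. A bounded function is determined by its Poisson integral. Hence $\xi_N\to\xi$ weak-$*$, which is \eqref{eq:pencil}.
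\end{proof}

For a probability measure $\mu$ on $\R$ with Cauchy transform $G_\mu$, define
\[
\xi_\mu(t)=\frac1\pi\lim_{y\downarrow0}\arg\frac1{G_\mu(t+\sqrt{-1}\,y)},\qquad\tau_\mu(f)=f(-\infty)+\int_\R f'\xi_\mu\quad(f\in\AC).
\]
The functional $\tau_\mu$ is the inverse Markov--Krein transform of $\mu$ \cite{Ke}.

\begin{corollary}\label{cor:limit}
Assume {\rm(a)}. For every word $w$ with letters in $\AC$, the pair $(\psi_N(w),\psi_N'(w))$ converges almost surely to the value on $w$ of the infinitesimally free product of the pairs $(\mu_i,\mu_i-\tau_{\mu_i})$, $i\in[k]$.
\end{corollary}

\begin{proof}
For $f\in\AC$, Theorem \ref{thm:pencil} with $m=1$ gives $\psi_N'(f(x_i))\to\mu_i(f)-\tau_{\mu_i}(f)$. Also $\psi_N(f(x_i))\to\mu_i(f)$. Since $\AC$ is an algebra, \eqref{eq:product} shows that $\omega_N(w)$ and $\omega_N'(w)$ converge to the stated values. Every element of $\AC$ is a multiple of an element of $\V_1$, so Theorem \ref{thm:main} applies.
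\end{proof}

\subsection{The combinatorial formula for growing corank}

\begin{theorem}\label{thm:Kr}
Suppose that each family $(X_{i,j})_j$ converges in joint moments, with no bound on the norms. Let $\varphi$ be the free product of the limits, and let $M_n$ be given by \eqref{eq:M} for the free cumulants of $\varphi$. For polynomials $a_1,\dots,a_n$ in the $x_{i,j}$, let $\tilde a_s$ be the upper left $M\times M$ corner of $a_s(A)$. If $r=o(N)$, then almost surely
\[
\frac1r\bigl(\Tr a_1(A)\cdots a_n(A)-\Tr\tilde a_1\cdots\tilde a_n\bigr)\longrightarrow M_n[a_1,\dots,a_n].
\]
\end{theorem}

\begin{proof}
We write $a$ for $a(A)$. Bounded moments imply $\|a\|=O(N^\delta)$ for every polynomial $a$ and every $\delta>0$. By \ref{E1} and \ref{E2}, $\tr_Na\to\varphi(a)$ almost surely. We claim that for every integer $d\ge1$,
\begin{equation}\label{eq:iso}
\tr_r|V^*aV-\varphi(a)I_r|^{2d}\to0\quad\text{almost surely.}
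\end{equation}
We may take $a$ Hermitian. Write $a=a'+a''$ with $a'=a1_{[-K,K]}(a)$. By \ref{E3}, $\|V^*a'V-\tr_N(a')I_r\|\to0$ almost surely. Moreover $|\tr_Na''|\le K^{-1}\tr_Na^2$.

Jensen's inequality in an eigenbasis of $V^*a''V$ gives $\tr_r(V^*a''V)^{2d}\le\tr_rV^*(a'')^{2d}V$. Since $\|(a'')^{2d}\|=O(N^{1/4})$, \ref{E1} shows that the right-hand side is $\tr_N(a'')^{2d}+o(1)$ almost surely. Finally $\tr_N(a'')^{2d}\le K^{-2}\tr_Na^{2d+2}$. Letting $K\to\infty$ proves \eqref{eq:iso}.

Now expand $\Tr\tilde a_1\cdots\tilde a_n=\Tr\prod_sa_s(1-VV^*)$. A nonempty set $S\subset[n]$ cuts the cyclic word $a_1\cdots a_n$ after each position in $S$. This gives a partition $\sigma_S$ into cyclic intervals $I$, with ordered products $a_I$. The quantity in the theorem equals
\[
\sum_{S\neq\emptyset}(-1)^{|S|-1}\tr_r\prod_{I\in\sigma_S}V^*a_IV.
\]
By \eqref{eq:iso} and H\"older's inequality, it converges to $\sum_{S\ne\emptyset}(-1)^{|S|-1}\prod_I\varphi(a_I)$. This is the cyclic interval expression of the transform in \cite{Za}.

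To identify it with \eqref{eq:M}, use traciality to write $\prod_I\varphi(a_I)=\sum_{\pi\le\sigma_S}\kappa_\pi[a_1,\dots,a_n]$. The complement $\Kr(\sigma_S)$ consists of $S$ and singletons, and $\Kr$ reverses the order \cite[Lecture 9]{NS}. So $\pi\le\sigma_S$ if and only if $S$ lies in one block of $\Kr(\pi)$. Each block $B$ contributes $\sum_{\emptyset\ne S\subset B}(-1)^{|S|-1}=1$, and the coefficient of $\kappa_\pi$ is $|\Kr(\pi)|$.
\end{proof}

\begin{remark}
The limit in Theorem \ref{thm:Kr} does not depend on the sequence $r$. Hence the polynomial statement \cite[Theorem 5.9]{FH} holds for every $r=o(N)$. Families closed under adjoints are covered by taking real and imaginary parts.
\end{remark}

\begin{remark}
Assume (b) and $\alpha_0=0$, and relabel the variables by a single index. Differentiating \eqref{eq:xi} shows that the limit in \eqref{eq:pencil} for $f(t)=(z-t)^{-1}$ is $-\frac{d}{dz}\log\det G(z)$. Expanding at infinity and using Theorem \ref{thm:Kr}, we obtain for large $|z|$
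\[
\det\bigl(zG(z)\bigr)=\exp\sum_{n\ge1}\frac1{nz^n}\sum_{j_1,\dots,j_n}\Tr(\alpha_{j_1}\cdots\alpha_{j_n})\,M_n[x_{j_1},\dots,x_{j_n}].
\]
For $m=1$ this is the classical Markov--Krein relation. Thus \eqref{eq:xi} is an analytic form of \eqref{eq:M}, of the kind asked for in \cite{Za}, and it remains meaningful when no moments exist.
\end{remark}

\section{Optimality}\label{sec:opt}

\subsection{Matrices with large multiplicities}

We use the notation of Section \ref{sec:proj}, and write $P_\lambda$ for the eigenprojections of $X$.

\begin{lemma}\label{lem:gaps}
Suppose that every $P_\lambda$ is injective on $\K$. Then $\tilde X$ has exactly $r$ eigenvalues in each open gap between consecutive distinct eigenvalues of $X$. Its remaining eigenvalues are eigenvalues of $X$.
\end{lemma}

\begin{proof}
Let $X$ have $h$ distinct eigenvalues, and let $\lambda$ be one of them. If $\tilde Xu=\lambda u$, then $(X-\lambda)u$ lies in $\K$ and is annihilated by $P_\lambda$, so it is zero. The $\lambda$-eigenspace of $\tilde X$ is thus $\ker(X-\lambda)\cap\K^\perp$, of dimension $\operatorname{rank}P_\lambda-r$. This leaves $(h-1)r$ other eigenvalues. By interlacing they lie in the $h-1$ gaps, at most $r$ in each.
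\end{proof}

The next lemma shows that the order $r\ell$ in Corollary \ref{cor:D} is sharp.

\begin{lemma}\label{lem:log}
There are absolute constants $\theta_0,c>0$ such that, for $\theta\le\theta_0$, some Hermitian $X$ satisfies
\[
\|1_{(0,\infty)}(\tilde X)-1_{(0,\infty)}(X)\|_2^2\ge cr\ell
\]
with probability at least $1/2$ over a Haar distributed $\K$.
\end{lemma}

\begin{proof}
Let $m=K_0r$ for a large absolute integer $K_0$. Let $h$ be the largest integer with $\sum_{l=1}^h2^{l+1}m\le N$. For small $\theta_0$ we have $h-1\ge c\ell$. Let $X$ have the eigenvalues $\pm4^l$, $1\le l\le h$, with multiplicities $2^lm$, and assign the remaining dimensions to $4^h$. The multiplicity $n_\lambda$ of $\lambda=\pm4^l$ then lies in $[2^lm,5\cdot2^lm]$.

Let $\K$ be the range of a Gaussian matrix $Y$. If $K_0$ is large, \ref{E5} and a union bound show that, with probability at least $1/2$, we have $n_\lambda/2\le Y^*P_\lambda Y\le2n_\lambda$ for all $\lambda$. We work on this event.

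Let $1\le j<h$, and let $u$ be an eigenvector of $\tilde X$ with eigenvalue $s\in(-4^{j+1},-4^j)$. After rescaling, $u=(s-X)^{-1}Yy$ for a unit vector $y\in\C^r$. Put $w_\lambda=\|P_\lambda Yy\|^2$, which is comparable to $2^lm$ for $\lambda=\pm4^l$. Since $u\perp Yy$,
\[
\sum_\lambda\frac{w_\lambda}{s-\lambda}=0.
\]
Let $\lambda_*$ be an endpoint of the gap nearest to $s$. Every other eigenvalue $\lambda=\pm4^l$ satisfies $|s-\lambda|\ge c\max(4^j,4^l)$. Hence
\[
\frac{w_{\lambda_*}}{|s-\lambda_*|}\le C\sum_l\frac{2^lm}{\max(4^j,4^l)}\le C2^{-j}m,
\]
so $|s-\lambda_*|\ge c4^j$ as well. It follows that
\[
\|u\|^2=\sum_\lambda\frac{w_\lambda}{(s-\lambda)^2}\le C8^{-j}m,\qquad\|1_{(0,\infty)}(X)u\|^2\ge\frac{w_{4^j}}{(5\cdot4^j)^2}\ge c8^{-j}m.
\]
On the other hand, $1_{(0,\infty)}(\tilde X)u=0$. By Lemma \ref{lem:gaps} there are $r(h-1)$ orthogonal eigenvectors of this kind, and summing over them proves the claim.
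\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

\begin{proof}
Put $w=f(x_1)g(x_2)$. We give one example for each term.

\subproof{Step 1: the term $\theta^{2/p-1}$.}
Let $h=\lfloor N/r\rfloor\ge2$. Let $X_1=X_2$ have the eigenvalues $1,\dots,h$, each of multiplicity at least $r$. Take
\[
f=g=(2h)^{-1/p}1_{\R\setminus\{1,\dots,h\}}\in\V_p.
\]
Then $\nu_i(f)=0$, so $\Lambda_w(\nu)=\omega_N'(w)=0$. By Lemma \ref{lem:gaps}, almost surely
\[
\tilde\nu_i(f)=(2h)^{-1/p}(h-1)r/M\ge\theta^{1/p}/8.
\]
The bracket in \eqref{eq:decomp} is therefore a constant, not less than $\theta^{2/p-1}/128$. By Proposition \ref{prop:compare}, the other terms have $L^2$ norm at most $C\sqrt{\ell/(rN)}$. This proves the last assertion of the theorem, and gives
\begin{equation}\label{eq:low1}
\|\Delta_N(w)\|_{L^2}\ge c\theta^{2/p-1}-C\sqrt{\ell/(rN)}.
\end{equation}

\subproof{Step 2: the term $\sqrt{\ell/(rN)}$.}
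Let $\theta\le\theta_0$. Take $X_1$ from Lemma \ref{lem:log} and $f=1_{(0,\infty)}$. Let $X_2$ be a projection of rank $\lfloor N/2\rfloor$, and let $g(t)=\max(0,\min(t,1))$. Then $g(A_2)=A_2$ and $g(\tilde A_2)=\tilde A_2$.

Put $\beta=\nu_1(f)$, $D=(f(\tilde A_1)\oplus0)-f(A_1)$ and $Q=0\oplus I_r$. Since $\omega_N'(w)=\psi_N'(f(x_1))\nu_2(g)+\beta\psi_N'(g(x_2))$, we have
\[
\Delta_N(w)=\frac1r\Tr(A_2D')-\psi_N'(f(x_1))\nu_2(g),\qquad D'=D+\beta Q+\theta(f(A_1)-\beta).
\]
The matrix $D'$ and the last term of $\Delta_N(w)$ depend only on $A_1$. Let ${}^\circ$ denote the traceless part. From $|\Tr D|\le r$ and $\|D'-D\|_2\le2\sqrt r$, we get $\|(D')^\circ\|_2\ge\|D\|_2-3\sqrt r$.

Conjugation by $U(N)$ acts irreducibly on traceless matrices. By Schur orthogonality, the variance of $\Tr(A_2D')$ given $A_1$ is
\[
\frac{\|X_2^\circ\|_2^2\,\|(D')^\circ\|_2^2}{N^2-1}\ge\frac cN\|(D')^\circ\|_2^2.
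\]
After decreasing $\theta_0$ if necessary, Lemma \ref{lem:log} gives
\begin{equation}\label{eq:low2}
\|\Delta_N(w)\|_{L^2}\ge c\sqrt{\ell/(rN)}.
\end{equation}

For $\theta\le\theta_0$, the larger of the bounds \eqref{eq:low1} and \eqref{eq:low2} is at least a constant times the required sum. For $\theta>\theta_0$ we have $\theta^{2/p-1}\ge\theta_0$ and $\sqrt{\ell/(rN)}\le C/N$, so \eqref{eq:low1} suffices when $N$ is large.
\end{proof}

\subsection{Necessity of absolute continuity}

Infinitesimal freeness holds for all $p<2$, but the existence of the limit in Corollary \ref{cor:limit} requires more, already for one bounded matrix.

\begin{proposition}
Fix a sequence $r=o(N)$ and a continuous function $f$ on $\R$. Suppose that $r^{-1}(\Tr f(A)-\Tr f(\tilde A))$ converges in probability for every uniformly bounded sequence of Hermitian matrices $X$ whose spectral measures tend to $\delta_0$. Then $f$ is absolutely continuous on compact intervals.
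\end{proposition}

\begin{proof}
Suppose not. By taking real or imaginary parts and reflecting, we may assume that $f$ is real and not absolutely continuous on some $[0,R]$. Then there is $\beta>0$ such that, for each $\delta>0$, we can find points $0<s_1<t_1<\dots<s_h<t_h\le R$ with
\[
\sum_l(t_l-s_l)<\delta,\qquad\Bigl|\sum_l(f(t_l)-f(s_l))\Bigr|\ge\beta.
\]
To arrange this, keep only the increments of one sign and shrink the intervals slightly. Since its zeros and poles interlace,
\[
\frac1z\prod_l\frac{z-s_l}{z-t_l}=\frac1z\exp\sum_l\int_{s_l}^{t_l}\frac{dt}{z-t}
\]
is the Cauchy transform of a probability measure $\mu^{(\delta)}$ on $\{0,t_1,\dots,t_h\}$. The right-hand side shows that $\mu^{(\delta)}\to\delta_0$ as $\delta\to0$. The inverse Markov--Krein transform of $\mu^{(\delta)}$ is $\delta_0+\sum_l(\delta_{t_l}-\delta_{s_l})$.

For fixed $\delta$, take matrices with eigenvalues in this finite set and spectral measures tending to $\mu^{(\delta)}$. By interlacing, the signed measures $r^{-1}(\sum_a\delta_{\lambda_a}-\sum_b\delta_{\tilde\lambda_b})$ live on $[0,R]$ and have total variation at most $2h+1$. They converge on smooth functions by Theorem \ref{thm:pencil}, and hence on $f$. The limit is $f(0)+\sum_l(f(t_l)-f(s_l))$.

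Letting $\delta\to0$ slowly with $N$, we obtain an admissible sequence for which the quantity in the statement is at distance at least $\beta/2$ from $f(0)$, with probability tending to $1$. For $X=0$ the quantity equals $f(0)$. Alternating the two sequences contradicts the hypothesis.
\end{proof}

\end{document}
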